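\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}
\title[Sharp Deviation Inequalities for Smoothed Divergences]{Sharp Deviation Inequalities for Gaussian-Smoothed R\'enyi Divergence Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian smoothing allows a divergence to be estimated by plugging in empirical measures. Exponential deviation inequalities for this estimator are known for compactly supported distributions and, when one distribution is given, for sub-Gaussian ones. We settle the sub-Gaussian problem in which both distributions are sampled. For the Kullback--Leibler (KL) divergence and every R\'enyi order in $(0,1)$, we determine the worst-case deviation of the plug-in estimator and the minimax deviation over all estimators. The results are sharp up to constants for all sample sizes $n$ and all failure probabilities between $e^{-n}$ and $e^{-1}$. For KL divergence, with sub-Gaussian constant $K$ and noise level $\sigma$, the polynomial part of the rate is $n^{-1/2}$ if $K\le\sigma$ and $n^{-\sigma^2/(\sigma^2+K^2)}$ otherwise. In the second case the plug-in estimator is optimal in dimension one, but loses a power of $\log\log n$ in higher dimensions. For distributions supported in a ball, we obtain a dimension-free inequality whose leading constant has the optimal exponent.
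\end{abstract}
\maketitle

\section{Introduction}
R\'enyi divergences govern error exponents in testing and coding, and are used to measure secrecy and privacy. When the distributions are accessible only through samples, substituting empirical measures usually fails, because their supports do not match. Convolving both measures with a Gaussian removes this obstacle. To use the resulting estimator in a test or a random-coding argument, one needs to know how large its error can be at a prescribed confidence level.

Sreekumar and Kato \cite{SK} gave exponential deviation inequalities for this estimator. In this work we find the exact order of its deviations for sub-Gaussian distributions, and we determine how much any other estimator can gain.

\subsection{Estimation of smoothed R\'enyi divergences}
For distributions $P,Q$ with positive densities $p,q$, let
\[
\sD_\alpha(P\|Q)=\frac1{\alpha-1}\log\int p^\alpha q^{1-\alpha}\quad(\alpha\ne1),\qquad \sD_1(P\|Q)=\int p\log\frac pq .
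\]
Let $\gamma_\sigma=N(0,\sigma^2I_d)$, and let $\hat\mu_n,\hat\nu_n$ be the empirical measures of i.i.d.\ samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$. The target and its plug-in estimator are
\[
D=\sD_\alpha(\mu*\gamma_\sigma\|\nu*\gamma_\sigma),\qquad \hat D=\sD_\alpha(\hat\mu_n*\gamma_\sigma\|\hat\nu_n*\gamma_\sigma).
\]

The main theorem of \cite{SK} concerns $\alpha=1$ and $\sigma\le1$, and has two parts. If $\mu,\nu$ are supported in a ball of radius $r$, then with probability $1-2e^{-t}$ the error is at most a constant times $\xi(\tilde\xi n^{-1/2}+\sqrt{t/n}+t/n)$, where
\begin{equation}\label{eq:SK}
\log\xi=\frac{(r^2+4r)(2dr^2+(8d+1)r+1)}{2\sigma^2},\qquad \tilde\xi=(3ed)^{3(d+2)}(r+1)^{\frac d2+1}\sigma^{-\frac d2}.
\end{equation}
If $\mu,\nu$ are sub-Gaussian and $\nu$ is \emph{known}, it gives an error of order $n^{-(1-\tau)/2}$ with failure probability about $\exp(-n^{2\tau/(d+12)}/\log n)$, for $\tau\in(0,1]$. As explained in \cite{SK}, the method yields no exponential inequality for two sub-Gaussian samples, nor for sub-Gaussian distributions when $\alpha\neq1$.

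\subsection{Contributions}
\begin{enumerate}[(i)]
\item Theorem \ref{thm:plug} gives matching upper and lower bounds on the deviations of $\hat D$ for two sub-Gaussian samples and all $\alpha\in(0,1]$. The rate has a phase transition. For KL divergence with $\nu$ known, we obtain $\sqrt{t/n}+t/n$, which removes the loss in the second part of \cite[Theorem 1]{SK}. For $\alpha>1$, the estimator $\hat D$ satisfies no exponential inequality (Remark \ref{rem:large}).
\item Theorem \ref{thm:minimax} gives the minimax deviation over all estimators, again up to constants. Where $\hat D$ is suboptimal, an explicit bias-corrected estimator attains it.
\item Theorem \ref{thm:compact} replaces \eqref{eq:SK} by constants that do not depend on $d$. The coefficient of $\sqrt{t/n}$ is $e^{3r^2/(2\sigma^2)}$ up to a polynomial factor in $r/\sigma$, and no estimator improves this exponent.
\end{enumerate}

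\subsection{Related Work}
Goldfeld et al.\ \cite{GGNP} proved the rate $n^{-1/2}$ in expectation for the smoothed entropy of a sub-Gaussian distribution. Block et al.\ \cite{BJPR} found a transition at $K=\sigma$ for the smoothed $2$-Wasserstein distance between $\hat\mu_n$ and $\mu$, and showed that the corresponding KL divergence slows down only by logarithms. Their lower bounds use light, distant atoms, and so do ours. Two-sample limit theorems for smoothed KL divergence under compact support appear in \cite{SGK}, and mixture estimators with a known reference distribution are studied in \cite{RBDRT}. For compact support, \cite[Theorem F.1]{SHH} bounds $\sD_1(\mu*\gamma_\sigma\|\hat\mu_n*\gamma_\sigma)$ with a prefactor exponential in $d$, while \cite{LM} gives dimension-free comparisons between divergences of Gaussian mixtures. We know of no earlier deviation inequality or minimax rate for the two-sample sub-Gaussian problem.

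Theorem \ref{thm:minimax} uses polynomial approximation and moment matching. These methods, and the logarithmic gain in effective sample size that they produce, come from functional estimation on large alphabets \cite{VV,JVHW,WY,HJW}. They were applied to kernel estimates in \cite{HJWW}, and our correction is related to the extrapolation estimators of \cite{OSW}. In our problem the effective alphabet has size polylogarithmic in $n$, which explains the factor $\log\log n$.

\section{Preliminaries}
\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and $M(\eta)=\int|y|^2\,\eta(dy)$. The constants in $\lesssim$, $\asymp$, $O(\cdot)$, $c$ and $C$ depend only on $d,\alpha,K/\sigma,\Delta/\sigma$, except in Theorem \ref{thm:compact} and its proof, where they are universal. Unit vectors are denoted by $\omega$, and $d\omega$ is surface measure (counting measure if $d=1$).

\subsection{Definitions}
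\begin{definition}[Sub-Gaussian pairs]
A law is $K^2$-sub-Gaussian if $\EE e^{u\cdot(X-\EE X)}\le e^{K^2|u|^2/2}$ for all $u\in\RR^d$. For $K>0$ and $\Delta\ge0$, let $\cC(K,\Delta)$ be the set of pairs of such laws whose means are at distance at most $\Delta$.
\end{definition}

\begin{definition}[Deviation]
For an estimator $\tilde D$ based on two independent samples of size $n$, and a class $\cC$ of pairs $(\mu,\nu)$, set
\[
\cE_{n,t}(\tilde D,\cC)=\inf\Big\{z\ge0:\ \sup_{(\mu,\nu)\in\cC}\PP\big(|\tilde D-D|>z\big)\le e^{-t}\Big\},\qquad \cE^\star_{n,t}(\cC)=\inf_{\tilde D}\cE_{n,t}(\tilde D,\cC).
\]
\end{definition}
All our upper bounds remain valid under arbitrary dependence between the two samples.

\section{Main Results}
\subsection{Sub-Gaussian Distributions}
For $\alpha\in(0,1]$ and $1\le t\le n$, put
\begin{equation}\label{eq:par1}
\theta=\frac{\sigma^2}{\sigma^2+K^2},\qquad \bar\alpha=\max\{\alpha,1-\alpha\},\qquad \kappa=1-\bar\alpha(1-\theta),\qquad\Lambda=\log\frac{en}t,
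\end{equation}
\begin{equation}\label{eq:par2}
S=\begin{cases}\Lambda^{(d-1)/2},&\Delta=0,\\ \Lambda^{(d-1)/4},&\Delta>0,\end{cases}
\qquad B=\frac S{\sqrt\Lambda}\exp\Big(\bar\alpha\theta\frac\Delta\sigma\sqrt{2\Lambda}\Big).
\end{equation}
Both $S$ and $B$ grow more slowly than any power of $n/t$.

\begin{theorem}[Plug-in estimator]\label{thm:plug}
Let $\alpha\in(0,1]$ and $\cC=\cC(K,\Delta)$. For all $1\le t\le n$,
\[
\cE_{n,t}(\hat D,\cC)\asymp\sqrt{\frac tn}+B\Big(\frac1n+\frac t{nS}\Big)^{\kappa}.
\]
For $t>n$ we have $\cE_{n,t}(\hat D,\cC)\lesssim t/n$. If $\alpha\ge1/2$ and $\hat\nu_n$ is replaced by $\nu$, the deviation is $O(\sqrt{t/n}+t/n)$ for all $t\ge1$.
\end{theorem}

\begin{theorem}[Minimax deviation]\label{thm:minimax}
Let $\alpha\in(0,1]$ and $\cC=\cC(K,\Delta)$. For all $1\le t\le n$,
\[
\cE^\star_{n,t}(\cC)\asymp\sqrt{\frac tn}+B\Big(\frac1{n\log(e+S/t)}+\frac t{nS}\Big)^{\kappa}.
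\]
\end{theorem}

The second term in each theorem is negligible when $\kappa>1/2$, that is, when $(2\bar\alpha-1)K^2<\sigma^2$. For KL divergence $\kappa=\theta$, and with $\Delta=0$, fixed $t$ and large $n$ the rates are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
 & plug-in & minimax\\ \hline
$K<\sigma$, or $K=\sigma$ and $d\le2$ & $n^{-1/2}$ & $n^{-1/2}$\\
$K>\sigma$ and $d=1$ & $n^{-\theta}(\log n)^{-1/2}$ & $n^{-\theta}(\log n)^{-1/2}$\\
all other cases & $n^{-\theta}(\log n)^{d/2-1}$ & $(n\log\log n)^{-\theta}(\log n)^{d/2-1}$
\end{tabular}
\end{center}

The slow rate has a simple source. An atom of $\nu$ with mass $1/n$ at distance $\sigma\sqrt{2\log n}$ is often missed by the sample. Yet it dominates the density of $\nu*\gamma_\sigma$ beyond that distance, where $\mu*\gamma_\sigma$ may have mass about $n^{-\theta}$. The quantity $S$ counts the directions in which such atoms can act separately. The upper bounds rest on a deterministic estimate (Lemma \ref{lem:det}) of the influence of one observation. We apply it to $\hat\nu_n$ itself, so no covering numbers are needed.

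\begin{remark}[The class used in \cite{SK}]
The class $\mathsf{SG}(L)$ of \cite{SK} consists of the $L$-sub-Gaussian laws with mean of norm at most $L$. Our lower-bound examples can be translated into it, so both theorems hold for $\mathsf{SG}(L)\times\mathsf{SG}(L)$ with $K^2=L$ and $\Delta=2L$. Under the normalization $\sigma\le1\le L$ of \cite{SK}, no two-sample estimator of smoothed KL divergence attains the rate $n^{-1/2}$ over this class.
\end{remark}

\begin{remark}[Orders above one]\label{rem:large}
Let $\alpha>1$, $\sigma=1$, $\mu=N(0,K^2I_d)$ and $\nu=\delta_0$. Keeping only the first component of $\hat\mu_n*\gamma_1$ gives $\hat D\ge\frac\alpha2|X_1|^2-\frac\alpha{\alpha-1}\log n$. So either $D=\infty$, or $\PP(\hat D\ge D+1)\ge n^{-C}$ for $n\ge2$. Thus Theorem \ref{thm:plug} covers every positive finite order for which $\hat D$ has exponentially small deviation probabilities over $\cC(K,\Delta)$.
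\end{remark}

\subsection{Compactly Supported Distributions}
\begin{theorem}[Dimension-free inequality]\label{thm:compact}
Let $\alpha=1$, let $\cC_r$ be the set of pairs supported in $\{|x|\le r\}$, and put $\varrho=r/\sigma$. For all $d,n,t\ge1$,
\[
\cE_{n,t}(\hat D,\cC_r)\lesssim(1+\varrho)\,e^{3\varrho^2/2}\sqrt{\frac tn}+e^{26\varrho^2}\,\frac tn .
\]
If $\varrho\ge1$ and $t/n\le e^{-4\varrho^2}$, then $\cE^\star_{n,t}(\cC_r)\gtrsim\varrho^{-1}e^{3\varrho^2/2}\sqrt{t/n}$. The implied constants are universal.
\end{theorem}
Since $\log\xi\ge26\varrho^2$ for all $d$ and $r$, this bound implies the first part of \cite[Theorem 1]{SK}.

\section{Proofs}
By scaling we take $\sigma=1$. From now on $dx$ is Lebesgue measure divided by $(2\pi)^{d/2}$, and $\phi(x)=e^{-|x|^2/2}$. Then $q_\eta=\int\phi(\cdot-y)\,\eta(dy)\le1$ is the density of $\eta*\gamma_1$. We write $p,q,\hat p,\hat q$ for the densities obtained from $\mu,\nu,\hat\mu_n,\hat\nu_n$. If $\eta$ has mean $\bar y$, Jensen's inequality gives
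\begin{equation}\label{eq:jensen}
q_\eta(x)\ge\phi(x)e^{x\cdot\bar y-M(\eta)/2},\qquad\text{and hence}\qquad|\log q_\eta(x)|\le|x|^2+M(\eta).
\end{equation}

We use Le Cam's method in the following form.
\begin{equation}\label{eq:lecam}
\parbox{0.85\textwidth}{If two pairs in $\cC$ have targets $D_0,D_1$, and the KL divergence between the laws of their data is at most $t/100$, then $\cE_{n,t}^\star(\cC)\ge|D_0-D_1|/2$.}
\end{equation}
Indeed, the two error probabilities of any test sum to at least $\max\{1-\sqrt{t/200},\frac12e^{-t/100}\}$ \cite[Theorem 2.2]{Tsy}, and this exceeds $2e^{-t}$ for $t\ge1$.

\subsection{Setting for Theorems \ref{thm:plug} and \ref{thm:minimax}}
Translate so that $\nu$ has mean $0$, and let $m$ be the mean of $\mu$, so $|m|\le\Delta$. Taking $u=\theta(x-m)$ in $\phi(z)\le e^{|u|^2/2-u\cdot z}$ gives
\begin{equation}\label{eq:p}
p(x)\le e^{-\theta|x-m|^2/2}\le e^{\theta m\cdot x}\phi(x)^\theta .
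\end{equation}
We say that a bound holds \emph{with high probability} (w.h.p.) if it holds outside a few events of probability at most $e^{-4t}$ each. No argument uses more than twenty such events, so their union has probability below $e^{-t}$.

By monotonicity in $\alpha$ and convexity of KL divergence \cite{vEH}, $0\le\hat D\le M(\hat\mu_n)+M(\hat\nu_n)$ and $0\le D\lesssim1$. Bernstein's inequality gives $M(\hat\mu_n)+M(\hat\nu_n)\lesssim1+t/n$ w.h.p. This proves all the upper bounds when $t\ge cn$. When $cn\le t\le n$, the lower bounds follow from \eqref{eq:param} below. We therefore assume that $n/t$ exceeds a large constant.

Since $\sD_\alpha(P\|Q)=\frac\alpha{1-\alpha}\sD_{1-\alpha}(Q\|P)$ for $\alpha<1$, it suffices to prove the theorems for $\alpha\ge1/2$. However, Lemmas \ref{lem:det} and \ref{lem:mom} and Step 1 below are needed for every $\alpha\in(0,1]$. There, $\kappa$ and $B$ are defined by \eqref{eq:par1}--\eqref{eq:par2} with $\alpha$ in place of $\bar\alpha$.

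Let $\beta=1-\alpha$. Set $\ell(z)=\log z$ if $\alpha=1$ and $\ell(z)=z^\beta/\beta$ otherwise. In both cases $\ell'(z)=z^{-\alpha}$ and $\ell(az)-\ell(az')=a^\beta(\ell(z)-\ell(z'))$. Then $D=H(F(\nu))$, where
\[
F(\eta)=\int p^\alpha\ell(q_\eta),\qquad H(z)=\begin{cases}\int p\log p-z,&\alpha=1,\\-\beta^{-1}\log(\beta z),&\alpha<1.\end{cases}
\]
The function $H$ is decreasing, and $|H'|\ge1$ wherever $H\ge0$. Since $D\lesssim1$, it is Lipschitz on a neighborhood of $F(\nu)$ of fixed size.

Call $\epsilon$ \emph{admissible} if $\Lambda^{-d}\le\epsilon n/t\le2$, and put
\[
R=\sqrt{2\log(1/\epsilon)},\qquad\Psi_\epsilon=B\epsilon^\kappa .
\]
Then $|R-\sqrt{2\Lambda}|\le1$, so $\Psi_\epsilon\asymp SR^{-1}e^{\alpha\theta\Delta R}\epsilon^\kappa$. Every $\epsilon$ chosen below is admissible once $n/t$ is large.

Call $\eta$ \emph{regular} if its mean has norm at most $\Lambda^{-1/2}$ and $M(\eta)\le M_0$, where $M_0$ is a large constant. The law $\nu$ is regular. By sub-Gaussianity and Bernstein's inequality,
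\begin{equation}\label{eq:reg}
\PP(\hat\nu_n\text{ is not regular})\le Ce^{-cn/\Lambda}\le e^{-4t}.
\end{equation}

\begin{lemma}[Weighted total variation]\label{lem:tv}
W.h.p., $\int(1+|x|^2)\big(|\hat p-p|+|\hat q-q|\big)\lesssim\sqrt{t/n}$.
\end{lemma}

\begin{lemma}[Influence of one observation]\label{lem:det}
Let $\epsilon$ be admissible, and set
\[
g_\eta(y)=\int\Big(\frac{p(x)}{q_\eta(x)+\epsilon}\Big)^\alpha\phi(x-y)\,dx .
\]
If $\eta$ is regular, then
\[
\text{(a)}\ \int p^\alpha\big[\ell(q_\eta+\epsilon)-\ell(q_\eta)\big]\lesssim\Psi_\epsilon,\qquad
\text{(b)}\ \sup g_\eta\lesssim\frac{\Psi_\epsilon}{S\epsilon},\qquad
\text{(c)}\ \int g_\eta^2\,d\eta\lesssim1+\frac{\Psi_\epsilon^2}{S\epsilon}.
\]
\end{lemma}

\begin{lemma}[Fluctuations]\label{lem:mom}
Let $\epsilon$ be admissible and let $Z$ be a bounded function of $Y_1,\dots,Y_n$. Suppose that for each $i$ there is a function $Z^{(i)}$ of $(Y_j)_{j\ne i}$ with $0\le Z-Z^{(i)}\le e^2g_{\hat\nu_n}(Y_i)/n$. Then, with $u=t/(nS\epsilon)$,
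\[
\|Z-\EE Z\|_{L^{4t}}\lesssim\sqrt{t/n}+\Psi_\epsilon(\sqrt u+u).
\]
By Markov's inequality, the same bound holds for $|Z-\EE Z|$ w.h.p.
\end{lemma}

\subsection{Proof of the upper bounds in Theorem \ref{thm:plug}}
Write $a_i=\phi(x-Y_i)\in(0,1]$, so that $\hat q=n^{-1}\sum_ia_i$.

\emph{Step 1: the second sample.} Let $\alpha\in(0,1]$, $\epsilon=\frac1n+\frac t{nS}$ and $Z=\int p^\alpha\ell(\hat q+\epsilon)$. Obtain $Z^{(i)}$ by deleting the term $a_i/n$ from $\hat q$. Since $\hat q+\epsilon-a_i/n\ge(\hat q+\epsilon)/2$, Lemma \ref{lem:mom} applies, with $u\le1$.

For the bias, exchangeability and $\epsilon\ge1/n$ give
\[
1=\EE\frac{a_1}{\hat q}\ge\EE\frac{a_1}{\hat q-a_1/n+\epsilon}=q\,\EE\frac1{\hat q-a_1/n+\epsilon}\ge q\,\EE\frac1{\hat q+\epsilon}.
\]
The map $z\mapsto\ell(1/z)$ is convex and decreasing, and $\ell$ is concave. Hence $\ell(q)\le\EE\ell(\hat q+\epsilon)\le\ell(q+\epsilon)$. Lemma \ref{lem:det}(a) for $\nu$ now gives $|\EE Z-F(\nu)|\lesssim\Psi_\epsilon$. The same bound for $\hat\nu_n$ gives $|Z-F(\hat\nu_n)|\lesssim\Psi_\epsilon$ when $\hat\nu_n$ is regular. Therefore, w.h.p.,
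\begin{equation}\label{eq:step1}
|F(\hat\nu_n)-F(\nu)|\lesssim\sqrt{t/n}+B\Big(\frac1n+\frac t{nS}\Big)^\kappa .
\end{equation}
If $\kappa>1/2$, the right side is $O(\sqrt{t/n})$.

\emph{Step 2: the first sample.} Let $\alpha\ge1/2$ and define $\hat F$ by $\hat D=H(\hat F)$. We claim that w.h.p.
\begin{equation}\label{eq:step2}
|\hat F-F(\hat\nu_n)|\lesssim\sqrt{t/n}.
\end{equation}
For $\alpha=1$, the difference is $\int(\hat p-p)\log\hat q-\int(\hat p\log\hat p-p\log p)$. By the mean value theorem and \eqref{eq:jensen}, its absolute value is w.h.p.\ at most $C\int(1+|x|^2)|\hat p-p|$. Lemma \ref{lem:tv} gives the claim.

For $\alpha<1$,
\[
\beta\big(\hat F-F(\hat\nu_n)\big)=\int(\hat p^\alpha-p^\alpha)q^\beta+\int(\hat p^\alpha-p^\alpha)(\hat q^\beta-q^\beta).
\]
Apply Step 1 with $\mu,\nu$ interchanged and with order $\beta\le1/2$. The exponent is then $1-\beta(1-\theta)>1/2$, so the first integral is $O(\sqrt{t/n})$. By H\"older's inequality, the second is at most $\|\hat p-p\|_1^\alpha\|\hat q-q\|_1^\beta\lesssim\sqrt{t/n}$ in absolute value.

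Together, \eqref{eq:step1} and \eqref{eq:step2} prove the two-sample bound. Step 2 with $q$ in place of $\hat q$ proves the bound for known $\nu$. \qed

\subsection{Proof of the upper bound in Theorem \ref{thm:minimax}}
The plug-in estimator suffices if $t>S$, if $\kappa>1/2$, or if $\kappa=1/2$, $\Delta=0$ and $d\le2$ (in which case $B\le1$). In the remaining cases $t\le S$ and $Bn^{1/2-\kappa}\gtrsim\sqrt S$, that is,
\begin{equation}\label{eq:dom}
\sqrt{t/n}\lesssim\Psi_{1/n}\sqrt{t/S}.
\end{equation}
Let $k=\lceil\frac1{10}\log(e+S/t)\rceil$, and let $T_k$ be the Chebyshev polynomial of degree $k$. Define $c_1,\dots,c_k$ and $G$ by
\[
\sum_{j=1}^kc_jv^j=\frac{v(1-T_k(v))}{k^2(1-v)},\qquad
G(\lambda)=C_k+\frac1{\Gamma(\alpha)}\sum_{j=1}^kc_j\int_0^{j/k}(1-e^{-u\lambda})u^{\alpha-2}\,du .
\]

\begin{lemma}[Approximation]\label{lem:approx}
We have $\sum_j|c_j|\le4^k$. The constant $C_k$ can be chosen so that $0\le G(\lambda)-\ell(\lambda)\lesssim\ell(\lambda+1/k)-\ell(\lambda)$ for all $\lambda>0$.
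\end{lemma}

Obtain $\hat G(x)$ from $G$ by replacing $e^{-u\lambda}$ with $\Pi_u(x)=\prod_i(1-ua_i)$. Set $\hat\ell=\ell(1)+n^{-\beta}(\hat G-\ell(n))$, so that $\hat\ell-\ell(z)=n^{-\beta}(\hat G-\ell(nz))$ for all $z>0$. The estimator is
\[
\tilde D=\int\hat p\,(\log\hat p-\hat\ell)\quad(\alpha=1),\qquad\tilde D=-\frac1\beta\log\Big(\beta\int\hat p^\alpha\hat\ell\Big)\quad(\alpha<1),
\]
with $\tilde D=0$ if the logarithm is undefined. Otherwise $\tilde D=H(\tilde F)$, where
\begin{equation}\label{eq:three}
\tilde F-F(\nu)=\big[\hat F-F(\hat\nu_n)\big]+\int(\hat p^\alpha-p^\alpha)\big(\hat\ell-\ell(\hat q)\big)+\int p^\alpha\big(\hat\ell-\ell(q)\big).
\end{equation}
The first term is bounded by \eqref{eq:step2}.

For numbers $z_i\in[0,1]$ with sum $A$, and $u\in[0,1]$, the inequalities $e^{-z}(1-z^2)\le1-z\le e^{-z}$ give
\[
0\le e^{-uA}-\prod_i(1-uz_i)\le u^2e^{-uA}\sum_iz_i^2 .
\]
Taking $z_i=a_i$ yields $|\hat G-G(n\hat q)|\lesssim4^k$. Taking $z_i=q$ and using $\EE\Pi_u=(1-uq)^n$ yields $|\EE\hat G-G(nq)|\lesssim4^kn^{-\alpha}$. By Lemma \ref{lem:approx},
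\begin{align}
|\hat\ell-\ell(\hat q)|&\lesssim4^kn^{-\beta}+\ell(\hat q+1/n)-\ell(\hat q),\label{eq:close}\\
|\EE\hat\ell-\ell(q)|&\lesssim4^k/n+\ell(q+1/(nk))-\ell(q).\label{eq:bias}
\end{align}

\emph{The second term of \eqref{eq:three}} is w.h.p.\ $O(4^k\sqrt{t/n})$. For $\alpha=1$, the right side of \eqref{eq:close} is $O(4^k(1+|x|^2))$ when $\hat\nu_n$ is regular, and Lemma \ref{lem:tv} applies. For $\alpha<1$, it is $O(4^kn^{-\beta})$. W.h.p.\ $\max_i|X_i|\lesssim\sqrt{t+\log n}$. Hence $\int_{|x|>L}(\hat p^\alpha+p^\alpha)\le1/n$ for $L=C\sqrt{t+\log n}$, which is polylogarithmic in $n$ because $t\le S$. H\"older's inequality on $\{|x|\le L\}$ then gives
\[
n^{-\beta}\int|\hat p^\alpha-p^\alpha|\lesssim n^{-\beta}L^{d\beta}(t/n)^{\alpha/2}+1/n\lesssim\sqrt{t/n}.
\]

\emph{The third term} has mean $O(\Psi_{1/(nk)}+4^k/n)$, by \eqref{eq:bias} and Lemma \ref{lem:det}(a). Up to a constant it equals $\sum_jc_jZ_j$, where
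\[
Z_j=\frac{n^{-\beta}}{\Gamma(\alpha)}\int p^\alpha\int_0^{j/k}(1-\Pi_u)u^{\alpha-2}\,du\,dx .
\]
Obtain $Z_j^{(i)}$ by deleting the $i$th factor of $\Pi_u$. Since $\prod_{l\ne i}(1-ua_l)\le e^2e^{-u(n\hat q+1)}$,
\[
0\le Z_j-Z_j^{(i)}\le e^2n^{-\beta}\int p^\alpha a_i(n\hat q+1)^{-\alpha}=\frac{e^2}n\,g_{\hat\nu_n}(Y_i),\qquad\text{with }\epsilon=1/n .
\]
Apply Lemma \ref{lem:mom} with $u=t/S\le1$, the triangle inequality in $L^{4t}$, and \eqref{eq:dom}. Collecting terms, w.h.p.,
\[
|\tilde F-F(\nu)|\lesssim\Psi_{1/n}\big(k^{-\kappa}+4^k\sqrt{t/S}\big)\lesssim B(nk)^{-\kappa},
\]
because $4^k\sqrt{t/S}\lesssim(t/S)^{1/3}$. \qed

\subsection{Proof of the lower bounds in Theorems \ref{thm:plug} and \ref{thm:minimax}}
Take $\nu=\delta_0$ and $\mu=N(0,sI_d)$ with $s\in[K^2/2,K^2]$. Then
\[
\frac{\partial D}{\partial s}=\frac{d\alpha s}{2(1+s)(1+\beta s)}\gtrsim1 .
\]
The KL divergence between the data laws for $s$ and $s'$ is $O(n(s-s')^2)$. So \eqref{eq:lecam} gives, for all $1\le t\le n$,
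\begin{equation}\label{eq:param}
\cE_{n,t}^\star(\cC)\gtrsim\sqrt{t/n}.
\end{equation}
It remains to treat $\kappa\le1/2$, which forces $K\ge1$.

\emph{A family of examples.} Fix $\mu=N(\Delta e_1,K^2I_d)$ and an admissible $\epsilon$. Consider the spherical cap $|\omega-e_1|\le1$ if $\Delta=0$, or $|\omega-e_1|\le R^{-1/2}$ if $\Delta>0$. By a volume argument, it contains $J=\lceil cS\rceil$ points $\omega_j$ at mutual distance at least $4/R$, with $c$ independent of $\epsilon$. Put $y_j=(R-1)\omega_j$. For $w\in[0,R\epsilon]^J$ let
\[
\nu_w=\frac{\delta_0+\sum_jw_j(\delta_{y_j}+\delta_{-y_j})}{1+2\sum_jw_j},\qquad h_j(x)=\frac{\phi(x-y_j)+\phi(x+y_j)}{\phi(x)}.
\]
Set $W=p^\alpha\phi^\beta$ and $\psi(z)=\ell(1+z)-\ell(1)$. The function $\psi$ is increasing and subadditive. Since $q_{\nu_w}=\phi\cdot(1+\sum_jw_jh_j)/(1+2\sum_jw_j)$,
\begin{equation}\label{eq:T}
F(\nu_w)=F(\delta_0)+T(w)+O(JR\epsilon),\qquad T(w):=\int W\psi\Big(\sum_jw_jh_j\Big).
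\end{equation}
The remainder is $o(\Psi_\epsilon)$ as $n/t\to\infty$, because $\kappa\le1/2$.

\begin{lemma}[Properties of the examples]\label{lem:geom}\leavevmode
\begin{enumerate}[(a)]
\item Each $\nu_w$ is centered and $1$-sub-Gaussian, so $(\mu,\nu_w)\in\cC$.
\item There are disjoint sets $A_j$ with $\int_{A_j}W\gtrsim\Psi_\epsilon/S$, on which $\epsilon h_j\asymp1$ and $\sum_i(\epsilon h_i)^{1/4}\lesssim1$.
\item For $a\ge1$, $\int W\psi(a\epsilon h_j)\lesssim a^{3/4}\Psi_\epsilon/S$.
\end{enumerate}
\end{lemma}

Let $\nu_*$ be the member of the family with all $w_j=\epsilon$. By (b) and \eqref{eq:T},
\begin{equation}\label{eq:gap}
F(\nu_*)-F(\delta_0)\ge c_*\Psi_\epsilon ,
\end{equation}
with $c_*>0$ independent of $\epsilon$.

\emph{Two points.} Take $\epsilon=t/(200nJ)$. Then $\sD_1(\delta_0^{\otimes n}\|\nu_*^{\otimes n})=n\log(1+2J\epsilon)\le t/100$. By \eqref{eq:lecam} and \eqref{eq:gap},
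\begin{equation}\label{eq:two}
\cE^\star_{n,t}(\cC)\gtrsim B\Big(\frac t{nS}\Big)^\kappa .
\end{equation}
With \eqref{eq:param}, this proves both lower bounds when $t\gtrsim S$.

\emph{The plug-in estimator for $t\le S$.} Take $\epsilon=\zeta/n$ for a small constant $\zeta$, and $\nu=\nu_*$. By Markov's inequality, with probability at least $0.9$ at most $20J\zeta$ of the $Y_i$ are nonzero. On this event, subadditivity and (c) with $a=1/\zeta$ give
\[
F(\hat\nu_n)-F(\delta_0)\le20J\zeta\max_j\int W\psi(h_j/n)\le C\zeta^{1/4}\Psi_\epsilon .
\]
Choose $\zeta$ with $C\zeta^{1/4}\le c_*/2$. By \eqref{eq:gap} and \eqref{eq:step2}, we get $\hat D-D\ge c_*\Psi_\epsilon/2-C\sqrt{t/n}$ with probability at least $0.9-e^{-t}>e^{-t}$. Together with \eqref{eq:param}, this gives $\cE_{n,t}(\hat D,\cC)\gtrsim Bn^{-\kappa}$ and completes Theorem \ref{thm:plug}.

\emph{All estimators for $t\le S/C_0$}, where $C_0$ is a large constant. We use two priors with matching moments, following \cite{JVHW,WY}.

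\begin{lemma}[Priors]\label{lem:priors}
For each $k\ge1$ there are laws $\pi_0,\pi_1$ on $[0,k^2]$ with the same first $k$ moments, with $\int u^{1/4}\,d\pi_i\lesssim1$, and with
\[
\int\ell(a+u)\,(\pi_1-\pi_0)(du)\ge\delta(a)\qquad\text{for all }a>0 .
\]
Here $\delta$ is a positive decreasing function that does not depend on $k$.
\end{lemma}

Take $k=\lceil\log(200J/t)\rceil$ and $\epsilon=1/(80nk)$. Note that $k^2\le R$. Under prior $i$, let $w_j=\epsilon U_j$ with $U_j$ i.i.d.\ from $\pi_i$, and write $\EE_i$ for expectation.

Switch the laws of $U_1,\dots,U_J$ from $\pi_0$ to $\pi_1$ one at a time. The $j$th switch increases the mean of $T$ by
\[
\int W(\epsilon h_j)^\beta\;\EE\Big[\int\ell(V_j+u)\,(\pi_1-\pi_0)(du)\Big]dx,\qquad V_j(x)=\frac{1+\sum_{i\ne j}\epsilon U_ih_i(x)}{\epsilon h_j(x)}.
\]
The integrand is nonnegative everywhere. On $A_j$, Lemmas \ref{lem:geom}(b) and \ref{lem:priors} give $\EE V_j^{1/4}\lesssim1$, so $\EE\delta(V_j)\gtrsim1$. Summing over $j$ gives $\EE_1T-\EE_0T\gtrsim\Psi_\epsilon$.

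By subadditivity and Lemma \ref{lem:geom}(c), changing one $U_j$ changes $T$ by $O(k^{3/2}\Psi_\epsilon/S)$. By McDiarmid's inequality, under either prior $T$ is within a quarter of this gap of its mean, except with probability $2e^{-cS/k^3}$. This is at most $e^{-10t}$ if $C_0$ is large. Outside these events, by \eqref{eq:T}, the values of $D$ under the two priors lie on opposite sides of a fixed interval of length $\gtrsim\Psi_\epsilon$.

Now observe, in place of the second sample, a Poisson process with intensity
\[
2n\Big(\delta_0+\sum_jw_j(\delta_{y_j}+\delta_{-y_j})\Big).
\]
Except with probability $e^{-n/4}$ it has at least $n$ points. Given their number, the points in random order are i.i.d.\ from $\nu_w$. An estimator with deviation less than half the length of the interval therefore gives a test between the priors whose error probabilities sum to at most
\begin{equation}\label{eq:test}
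2(e^{-t}+e^{-10t}+e^{-n/4})<e^{-t/100}.
\end{equation}

On the other hand, the counts at the sets $\{\pm y_j\}$ form a sufficient statistic. Under each prior they are i.i.d.\ Poisson mixtures, with random mean $\lambda=4n\epsilon U_j\le k/20$. Expand $e^{-\lambda}\lambda^i/i!$ in powers of $\lambda$ and use the matching moments. The total variation distance between the two laws of one count is then at most
\[
\sum_{i+l>k}\frac{(k/20)^{i+l}}{i!\,l!}=\sum_{s>k}\frac{(k/10)^s}{s!}\le\sum_{s>k}(e/10)^s\le e^{-k}.
\]
Couple the $J$ counts independently and maximally. They all agree with probability at least $(1-e^{-k})^J\ge e^{-2Je^{-k}}\ge e^{-t/100}$. So the error probabilities of every test sum to at least $e^{-t/100}$, contradicting \eqref{eq:test}. Hence
\[
\cE^\star_{n,t}(\cC)\gtrsim\Psi_\epsilon\asymp B\big(n\log(e+S/t)\big)^{-\kappa}.
\]
With \eqref{eq:param} and \eqref{eq:two}, this completes Theorem \ref{thm:minimax}. \qed

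\subsection{Proof of Theorem \ref{thm:compact}}
Write $\phi_y=\phi(\cdot-y)$. For $x_0,y,y'$ in the ball and $s\ge1$,
\[
\int\phi_{x_0}\Big(\frac{\phi_y}{\phi_{y'}}\Big)^s=\exp\Big(\frac s2\big(|x_0-y'|^2-|x_0-y|^2\big)+\frac{s^2}2|y-y'|^2\Big)\le e^{2s(s+1)r^2}.
\]
By convexity of $z^s$ and $z^{-s}$, all $\eta,\eta'$ supported in the ball satisfy
\begin{equation}\label{eq:Ls}
\|q_\eta/q_{\eta'}\|_{L^s(p)}\le e^{2(s+1)r^2}.
\end{equation}
Put $g(y)=\int\phi_y\,p/q$ and $\tilde p=p\hat q/q$. A direct calculation gives
\begin{equation}\label{eq:exp}
\hat D-D=\int(\hat p-p)\log\frac pq-\int g\,d(\hat\nu_n-\nu)+\int\Big(\hat p\log\frac{\hat p}{\tilde p}-\hat p+\tilde p\Big).
\end{equation}

The first term is a centered average of $\sD_1(\phi_{X_i}\|q)-\sD_1(\phi_{X_i}\|p)\in[-2r^2,2r^2]$. By Hoeffding's inequality it is $O(r^2\sqrt{t/n})$ w.h.p.

The third term is nonnegative. By $\log z\le z-1$ and the Cauchy--Schwarz inequality, it is at most
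\[
\int\frac{(\hat p-\tilde p)^2}{\tilde p}\le\Big\|\frac q{\hat q}\Big\|_{L^2(p)}\Big(\Big\|\frac{\hat p}p-1\Big\|_{L^4(p)}+\Big\|\frac{\hat q}q-1\Big\|_{L^4(p)}\Big)^2 .
\]
By \eqref{eq:Ls}, each $L^4$ norm is that of an average of $n$ i.i.d.\ centered functions of norm at most $2e^{10r^2}$. Its fourth moment is at most $3n^{-2}(2e^{10r^2})^4$, so by McDiarmid's inequality it is $O(e^{10r^2}\sqrt{t/n})$ w.h.p. Using \eqref{eq:Ls} with $s=2$, the third term is $O(e^{26r^2}t/n)$.

For the second term, \eqref{eq:Ls} gives $g\le e^{4r^2}$ on the ball. We claim that for every Borel set $A$,
\begin{equation}\label{eq:weak}
\int_Ag\,d\nu\le e^{3r^2/2}\sqrt{\nu(A)}.
\end{equation}
By linearity in $\mu$ and a translation, we may take $\mu=\delta_0$ and let the ball have center $o$ with $|o|\le r$. Let $\bar y$ be the mean of $\nu$, and let $q_A=\int_A\phi_y\,\nu(dy)\le q$. By \eqref{eq:jensen} and the Cauchy--Schwarz inequality,
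\[
\int_Ag\,d\nu\le\int\phi\sqrt{\frac{q_A}q}\le e^{M(\nu)/4}\int\sqrt{q_A\phi}\;e^{-x\cdot\bar y/2}\,dx\le e^{M(\nu)/4+|\bar y|^2/8}\Big(\int_Ae^{-y\cdot\bar y/2}\,\nu(dy)\Big)^{1/2}.
\]
We have $M(\nu)\le r^2+2\bar y\cdot o-|o|^2$ and $|\bar y|\le r+|o|\le2r$. For $y$ in the ball it follows that
\[
M(\nu)-y\cdot\bar y\le r^2-|o|^2+\bar y\cdot o+r|\bar y|\le r^2-|o|^2+(r+|o|)^2\le4r^2 .
\]
This proves \eqref{eq:weak}. Taking $A=\{g>z\}$ gives $\nu(g>z)\le e^{3r^2}/z^2$. Integrating over $1\le z\le e^{4r^2}$ gives $\int g^2d\nu\le1+8r^2e^{3r^2}$. Bernstein's inequality for the second term of \eqref{eq:exp} completes the upper bound.

For the lower bound, let $\mu=\delta_{re_1}$ and $\nu=(1-w)\delta_{-re_1}+w\delta_{re_1}$, where $w\in[w_0,2w_0]$ and $w_0=e^{-4r^2}$. With $N\sim N(0,1)$ and $L=e^{2r^2+2rN}$,
\[
-\frac{\partial D}{\partial w}=\EE\frac{L-1}{1+w(L-1)}\ge\frac{\PP(N\ge r)}{4w_0}-1.1\gtrsim\frac{e^{7r^2/2}}r .
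\]
Here we used that $L\ge1/w_0$ on $\{N\ge r\}$, and that $\PP(N\ge r)/(4w_0)\ge2$ for $r\ge1$. Compare $w_0$ with $w_0+h$, where $h=\sqrt{w_0t/(200n)}\le w_0$. The KL divergence between the data laws is at most $2nh^2/w_0=t/100$, and \eqref{eq:lecam} gives the result. \qed

\section{Proofs of Lemmas}
\subsection{Proof of Lemma \ref{lem:tv}}
Let $\|f\|=\int(1+|x|^2)|f|$ and $\xi_i=\phi(\cdot-X_i)-p$. Since $\operatorname{Var}\hat p(x)\le p(x)/n$, \eqref{eq:p} gives $\EE\|\hat p-p\|\lesssim n^{-1/2}$. As observed by Yurinskii \cite{Yur}, the triangle inequality bounds the $i$th Doob martingale difference of $\|\sum_i\xi_i\|$ in absolute value by $\|\xi_i\|+\EE\|\xi_i\|\lesssim1+|X_i|^2$. These bounds are independent and sub-exponential. Bernstein's inequality for martingales gives $\|\hat p-p\|\lesssim\sqrt{t/n}+t/n$ w.h.p. The same argument applies to $\hat q$. \qed

\subsection{Proof of Lemma \ref{lem:det}}
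Write $x=\rho\omega$ and $b=\alpha\theta m$. Then $p^\alpha\le e^{b\cdot x}\phi^{\alpha\theta}$ by \eqref{eq:p}, and $\phi=\epsilon e^{(R^2-\rho^2)/2}$. By \eqref{eq:jensen}, $q_\eta\gtrsim\phi e^{-\rho/\sqrt\Lambda}$. Hence $q_\eta\gtrsim\phi$ for $\rho\le R$, and $q_\eta+\epsilon\gtrsim\phi+\epsilon$ everywhere.

Let $\chi_r(\rho)=e^{-c_0r|\rho-r|}$, where $c_0>0$ is a small constant. Fix a large constant $r_0\ge1$; we may assume $R\ge r_0$. For $r\ge r_0$, $|j|\le d+1$ and $|\lambda|\le2\Delta+1$,
\begin{equation}\label{eq:rad}
\int_0^\infty(1+\rho)^je^{\lambda\rho}\chi_r(\rho)\,d\rho\lesssim r^{j-1}e^{\lambda r}.
\end{equation}
Also, $\int e^{\lambda\omega\cdot e_1}d\omega$ increases in $\lambda\ge0$ and is $O(e^\lambda(1+\lambda)^{-(d-1)/2})$. So for $j=1,2$,
\begin{equation}\label{eq:ang}
R^{d-1}\int e^{jRb\cdot\omega}\,d\omega\lesssim Se^{j\alpha\theta\Delta R}.
\end{equation}
Finally, $|R^2-\rho^2|\ge R|R-\rho|$. For each of the fixed exponents $v>\alpha\theta$ used below, this gives
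\begin{equation}\label{eq:shell}
p^\alpha(q_\eta+\epsilon)^{-v}\lesssim\epsilon^{\alpha\theta-v}e^{b\cdot x}\chi_R(\rho).
\end{equation}

(a) Let $z=\epsilon/q_\eta\lesssim e^{(\rho^2-R^2)/2+\rho/\sqrt\Lambda}$. Then
\[
\ell(q_\eta+\epsilon)-\ell(q_\eta)=\epsilon^\beta\int_0^1(z^{-1}+u)^{-\alpha}du\lesssim\epsilon^\beta\min\{z^\alpha,z^{\alpha\theta/2}\}.
\]
Use the first power for $\rho\le R$ and the second for $\rho>R$. Since $\kappa=\beta+\alpha\theta$, the integrand in (a) is $O(\epsilon^\kappa e^{b\cdot x+\rho/\sqrt\Lambda}\chi_R)$. Now apply \eqref{eq:rad} and \eqref{eq:ang}.

(b) A sphere meets a ball of radius $j$ in area $O(j^{d-1})$, so $\rho^{d-1}\int\phi(\rho\omega-y)\,d\omega\lesssim1$ uniformly in $\rho$ and $y$. By \eqref{eq:shell} with $v=\alpha$ and \eqref{eq:rad}, $g_\eta(y)\lesssim\epsilon^{\kappa-1}e^{\alpha\theta\Delta R}/R$, as required.

(c) Set
\[
s(x)^2=\int\phi(x-y)^{3/2}\eta(dy)\le q_\eta(x),\qquad f=p^\alpha(q_\eta+\epsilon)^{-\alpha}s .
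\]
We have $\phi(x-y)^{1/4}\phi(x'-y)^{1/4}\le e^{-|x-x'|^2/16}$. By the Cauchy--Schwarz inequality in $y$,
\[
\int g_\eta^2\,d\eta\le Q(f):=\iint f(x)f(x')e^{-|x-x'|^2/16}\,dx\,dx'.
\]
The form $Q$ is positive semidefinite, and monotone on nonnegative functions.

We first bound $Q$ on thin shells. Let $r(\omega)\in[r_0,R]$ be measurable, and put $f_r(x)=e^{b\cdot x}\chi_{r(\omega)}(\rho)$. We claim that
\begin{equation}\label{eq:conv}
\int f_r(x')e^{-|x-x'|^2/16}\,dx'\lesssim\frac{e^{b\cdot x}}{1+|x|}.
\end{equation}
Since $e^{b\cdot(x'-x)-|x-x'|^2/16}\lesssim e^{-|x-x'|^2/20}$, it suffices to treat $b=0$, with $20$ in place of $16$. As $\chi_r\le1$, we may also assume $|x|\ge1$ and restrict the integral to $|x'-x|\le|x|/2$. On this set $x'=\rho'\omega'$ satisfies $|x|/2\le\rho'\le3|x|/2$ and $|x-x'|^2\ge|x|^2|\omega-\omega'|^2/2$. For every $r\ge1$ we have $\int_{|x|/2}^\infty\chi_r(\rho')\,d\rho'\lesssim1/|x|$, as one sees by separating the cases $r\ge|x|/4$ and $r<|x|/4$. The angular integral is $O(|x|^{1-d})$, which cancels the Jacobian. This proves \eqref{eq:conv}.

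By \eqref{eq:conv} and \eqref{eq:rad},
\[
Q(f_r)\lesssim\int r(\omega)^{d-3}e^{2r(\omega)b\cdot\omega}\,d\omega .
\]
For $d\le3$ the integrand is convex in $r(\omega)$, so it is largest at $r_0$ or $R$. For $d>3$ it is at most $R^{d-3}(1+e^{2Rb\cdot\omega})$. Thus \eqref{eq:ang}, used for $b$ and for $0$, gives
\begin{equation}\label{eq:Q}
Q(f_R)\lesssim B^2/S,\qquad Q(f_r)\lesssim1+B^2/S ,
\end{equation}
where $f_R$ corresponds to $r(\omega)\equiv R$. Note that $\Psi_\epsilon^2/(S\epsilon)=\epsilon^{2\kappa-1}B^2/S$ and $f\le p^\alpha(q_\eta+\epsilon)^{1/2-\alpha}$.

\emph{Case $\kappa>1/2$.} Here $f\lesssim p^\alpha\phi^{-\max\{\alpha-1/2,0\}}$. This has bounded integral because $\alpha\theta>\alpha-1/2$. So $Q(f)\lesssim1$.

\emph{Case $\kappa<1/2$.} By \eqref{eq:shell} with $v=\alpha-1/2$, we have $f\lesssim\epsilon^{\kappa-1/2}f_R$. Apply \eqref{eq:Q}.

\emph{Case $\kappa=1/2$.} Now $\alpha\theta=\alpha-1/2$. We show that, for a suitable $r(\omega)$,
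\begin{equation}\label{eq:crit}
f\lesssim e^{-c\rho^2}+f_r+f_R ,
\end{equation}
after which \eqref{eq:Q} finishes the proof. For $\rho>R$ we have $f\le p^\alpha\epsilon^{-\alpha\theta}\le f_R$.

For $\rho\le R$, put $U=q_\eta/\phi=\int e^{x\cdot y-|y|^2/2}\eta(dy)\gtrsim1$. Then
\[
f\le e^{b\cdot x}(s^2/\phi)^{1/2}U^{-\alpha}\le e^{b\cdot x}U^{-\alpha\theta}.
\]
This gives \eqref{eq:crit} for $\rho<r_0$. Along the ray with direction $\omega$, define
\[
U_*(\rho)=\int_{y\cdot\omega\ge\rho/2}e^{\rho\omega\cdot y-|y|^2/2}\,\eta(dy),\qquad r(\omega)=\min\Big(\{\rho\in[r_0,R]:U_*(\rho)\ge1\}\cup\{R\}\Big).
\]
By dominated convergence, $U_*$ is upper semicontinuous in $(\rho,\omega)$. So the minimum is attained and $r=r(\omega)$ is measurable.

If $r<R$ and $r\le\rho\le R$, then $U\ge e^{r(\rho-r)/2}U_*(r)\ge e^{r(\rho-r)/2}$. Hence $f\le f_r$.

If $r_0\le\rho<r$, split $s^2/\phi=\int e^{x\cdot y-|y|^2/2}e^{-|x-y|^2/4}\eta(dy)$ according to whether $y\cdot\omega<3\rho/4$. That part is at most $e^{-\rho^2/64}U$. For any $\rho'\in[\rho,r)$ with $\rho'\le3\rho/2$, the remaining part is at most
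\[
e^{-3\rho(\rho'-\rho)/4}U_*(\rho')\le e^{-3\rho(\rho'-\rho)/4}.
\]
Letting $\rho'\uparrow\min\{r,3\rho/2\}$ bounds it by $e^{-3\rho^2/8}+e^{-r(r-\rho)/2}$. Since $U\gtrsim1$ and $\alpha>1/2$, \eqref{eq:crit} follows. \qed

\subsection{Proof of Lemma \ref{lem:mom}}
We use \cite[Theorems 3 and 4]{BBLM}. If $Z$ is a function of independent variables, $Z^{(i)}$ does not depend on the $i$th one, and $0\le Z-Z^{(i)}\le M$ for all $i$ and a random variable $M$, then for real $s\ge2$,
\[
\|Z-\EE Z\|_{L^s}\le C\Big(\sqrt{s\|V\|_{L^{s/2}}}+s\|M\|_{L^s}\Big),\qquad V=\sum_i(Z-Z^{(i)})^2,
\]
with $C$ universal. Take $s=4t$. Here $nV\le e^4\int g_{\hat\nu_n}^2d\hat\nu_n$ and $nM=e^2\sup g_{\hat\nu_n}$. When $\hat\nu_n$ is regular, Lemma \ref{lem:det}(b,c) bounds both. In all cases $g_{\hat\nu_n}\le1/\epsilon\le\Lambda^dn/t$. By \eqref{eq:reg}, the irregular event therefore contributes $O(\epsilon^{-2}e^{-cn/(t\Lambda)})=O(1)$ to $\|nV\|_{L^{2t}}$ and to $\|nM\|_{L^{4t}}$. Substituting gives the claim. \qed

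\subsection{Proof of Lemma \ref{lem:approx}}
The absolute values of the coefficients of $T_k$ sum to at most $(1+\sqrt2)^k$. Division by $1-v$ produces $k$ partial sums of coefficients, so $\sum_j|c_j|\le(1+(1+\sqrt2)^k)/k\le4^k$.

On $[0,1]$ we have $|T_k|\le1$ and $|T_k'|\le k^2=T_k'(1)$. Hence $\sum_jc_j=1$, and $\Phi(\lambda):=\sum_jc_je^{-j\lambda/k}$ satisfies
\[
0\le\Phi(\lambda)\le\min\Big\{1,\frac2{k^2(e^{\lambda/k}-1)}\Big\}\le\min\Big\{1,\frac2{k\lambda}\Big\}.
\]
Next,
\[
\ell'(\lambda)-G'(\lambda)=\frac1{\Gamma(\alpha)}\sum_jc_j\int_{j/k}^\infty e^{-u\lambda}u^{\alpha-1}du .
\]
For $\alpha=1$ this equals $\Phi(\lambda)/\lambda$. For $\alpha<1$, substituting $u^{\alpha-1}=\Gamma(\beta)^{-1}\int_0^\infty e^{-uz}z^{-\alpha}dz$ turns it into
\[
\frac1{\Gamma(\alpha)\Gamma(\beta)}\int_0^\infty\frac{\Phi(\lambda+z)}{\lambda+z}\,z^{-\alpha}dz ,
\]
and the same expression with $\Phi\equiv1$ equals $\lambda^{-\alpha}$. In both cases
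\[
0\le\ell'(\lambda)-G'(\lambda)\le\lambda^{-\alpha}\min\{1,2/(k\lambda)\}\lesssim\ell'(\lambda)-\ell'(\lambda+1/k).
\]
Choose $C_k$ so that $G-\ell\to0$ at infinity, and integrate over $(\lambda,\infty)$. \qed

\subsection{Proof of Lemma \ref{lem:geom}}
(a) The law $\nu_w$ is symmetric. Its mass off the origin is at most $2JR\epsilon\le e^{-(R-1)^2/2}$, since $R$ is large. For $l\ge1$, its $(2l)$th moment in any direction is therefore at most
\[
(R-1)^{2l}e^{-(R-1)^2/2}\le(2l/e)^l\le(2l-1)!!\,.
\]
Summing the series for the moment generating function proves (a).

(b) With $b=\alpha\theta\Delta e_1$, we have $W\asymp e^{b\cdot x}\phi^\kappa$. Let
\[
A_j=\{z\omega_j+x^\perp:\ R\le z\le R+1/R,\ x^\perp\perp\omega_j,\ |x^\perp|\le1\}.
\]
This set has volume $\asymp1/R$. It lies at distance less than $2$ from $R\omega_j$, so the $A_j$ are disjoint. On $A_j$ we have $\phi\asymp\epsilon$, $b\cdot x=|b|R+O(1)$ and $|x-y_j|\le3$. This gives the first two claims. The third holds because the points $y_i$ are $2$-separated, so that $\sum_i\phi(x\pm y_i)^{1/4}\lesssim1$.

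(c) By subadditivity, it suffices to treat one atom $(R-1)\omega$ with $\omega=\pm\omega_j$. On the hyperplane $x\cdot\omega=R+z$,
\[
\epsilon\,\phi(x-(R-1)\omega)/\phi(x)=e^{(R-1)z-1/2}.
\]
The integral of $W$ over this hyperplane is $O(\epsilon^\kappa e^{|b|R}e^{-\kappa'(R-1)z})$, where $\kappa'=(\kappa R-b\cdot\omega)/(R-1)$. For large $R$, $\kappa'$ lies in $[(\beta+\kappa)/2,3/4]$, a compact subinterval of $(\beta,1)$. Hence
\[
\int_{\RR}\psi\big(ae^{(R-1)z}\big)e^{-\kappa'(R-1)z}dz=\frac{a^{\kappa'}}{R-1}\int_{\RR}\psi(e^v)e^{-\kappa'v}dv\lesssim\frac{a^{3/4}}R . \qed
\]

\subsection{Proof of Lemma \ref{lem:priors}}
Partial fractions define a signed measure $\tau$ on $\{0,\frac12,1,4,\dots,k^2\}$ through
\begin{equation}\label{eq:pf}
\int\frac{\tau(du)}{a+u}=\frac1{a(1+2a)\prod_{i=1}^k(1+a/i^2)}.
\end{equation}
Computing residues gives
\[
\tau\{0\}=1,\qquad|\tau\{\tfrac12\}|=\prod_{i=1}^k\Big(1-\frac1{2i^2}\Big)^{-1}\le6,\qquad|\tau\{i^2\}|=\frac{2\,(k!)^2}{(2i^2-1)(k-i)!\,(k+i)!}\le\frac2{i^2}.
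\]
The right side of \eqref{eq:pf} is $O(a^{-k-2})$ as $a\to\infty$, so the moments of $\tau$ of orders $0,\dots,k$ vanish. In particular, its positive and negative parts have the same mass $m_k\in[1,C]$. Set $\pi_0=\tau_+/m_k$ and $\pi_1=\tau_-/m_k$. These have equal moments up to order $k$, and $\int u^{1/4}d\pi_i\lesssim1$.

Let $\Xi$ be a sum of independent exponential variables with means $2,1,\frac14,\dots,\frac1{k^2}$. The right side of \eqref{eq:pf} is $a^{-1}\EE e^{-a\Xi}$. Inverting the Laplace transform gives $\int e^{-su}\tau(du)=\PP(\Xi\le s)$. Since $\EE\Xi<4$, this is at least $1/2$ for $s\ge8$.

Now use $\ell'(z)=\Gamma(\alpha)^{-1}\int_0^\infty e^{-sz}s^{\alpha-1}ds$, and note that $\int\ell(a+u)\,\tau(du)\to0$ as $a\to\infty$. We obtain
\[
\int\ell(a+u)(\pi_1-\pi_0)(du)=\frac1{m_k\Gamma(\alpha)}\int_0^\infty e^{-as}s^{\alpha-2}\,\PP(\Xi\le s)\,ds\ge c\int_8^\infty e^{-as}s^{\alpha-2}ds=:\delta(a). \qed
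\]

\section{Concluding Remarks}
We determined the plug-in and minimax deviations for Gaussian-smoothed R\'enyi divergences of order $\alpha\in(0,1]$ between two sub-Gaussian distributions, including the critical case and all logarithmic factors. Several questions remain. The constants in Theorems \ref{thm:plug} and \ref{thm:minimax} depend on the dimension, and we have not tracked this dependence. The estimator of Theorem \ref{thm:minimax} is tuned to the confidence level. In Theorem \ref{thm:compact}, the leading constants of the two bounds differ by a factor of order $\varrho^2$, and the exponent $26$ is not optimized. For $\alpha>1$, an exponential inequality would require a different estimator, and we have not determined the minimax rate.

\end{document}
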